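\documentclass[11pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\betamax}{\beta_{\max}}
\newcommand{\Jmax}{J_{\max}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of stable laws on billiards with cusps]{A short proof of
the stable laws for heavy-tailed observables on billiards with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}


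\begin{abstract}
On a dispersing billiard with flat cusps, slow mixing makes the Birkhoff sums
of typical H\"older observables fluctuate on a scale $n^{\gamma}$,
$1/2<\gamma<1$. The tail of the observable
\[
  \phi(x)=d(x,x_0)^{-2/\alpha},\qquad 0<\alpha<2,\quad \alpha\neq1,
\]
produces a second scale, $n^{1/\alpha}$. Nicol, Singh and T\"or\"ok proved that
for almost every $x_0$ the sums of $\phi$ obey a stable law of index $\alpha$
when $1/\alpha>\gamma$, and of index $1/\gamma$ when $1/\alpha<\gamma$ and the
flattest cusps contribute. We give a short proof of this theorem. A telescoping
sum compares the characteristic function of the induced Birkhoff sum with that
of an independent sum, and the Lebesgue differentiation theorem shows that the
error tends to zero. The estimate is the same for all $\alpha$. It uses no point
processes, no vanishing-small-values condition and no geometric analysis of
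short returns.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A Birkhoff sum can be anomalously large because one of its terms is huge, or
because the orbit lingers in one place and many moderate terms add up.
Mandelbrot and Wallis~\cite{MW} named these the Noah and the Joseph effect.
Either of them can lead to a stable limit law, and when both are present one
wants to know which prevails.

Dispersing billiards with flat cusps are a natural place to ask this. Their slow
mixing was analyzed by Zhang~\cite{Zhang}. Jung and Zhang~\cite{JZ} and Jung,
P\`ene and Zhang~\cite{JPZ} proved that H\"older observables obey a stable law
whose index $1/\gamma$ is set by the flattest cusps. Nicol, Singh and
T\"or\"ok~\cite{NST}, building on work for intermittent maps~\cite{CNT}, took
instead the observable $\phi(x)=d(x,x_0)^{-2/\alpha}$, whose tail has index
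$\alpha$. Their main result, \cite[Theorem~4.1]{NST}, locates the change from
one effect to the other at $1/\alpha=\gamma$. It is Theorem~\ref{main} below,
and our purpose is to prove it more simply.

The proof in~\cite{NST} passes to a rapidly mixing first return map
$F:M\to M$. Large values of $\phi$ are described by a Poisson limit theorem of
P\`ene and Saussol~\cite{PS20}. For $\alpha>1$ the small values are controlled
separately, using short return estimates for billiards from~\cite{GHN}. A
theorem of Davis and Hsing~\cite{DH} then gives a stable law for $F$. The way
back to the billiard map goes through a stable law for the return time, followed
by a lifting theorem of Gou\"ezel when $1/\alpha>\gamma$ and by a recombination
of the induced cusp contributions when $1/\alpha<\gamma$.

Our main point is that large and small values need not be separated. For a
singular observable $\Phi$ on $M$, both are measured by the bounded function
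\[
  w=\bigl|e^{\ii t\Phi/n^{1/\alpha}}-1\bigr|.
\]
A telescoping sum reduces the stable law for $F$ to showing that
$n\sum_{j=1}^{q}\int w\cdot w\circ F^j\to0$, where $q$ is a small power of $n$.
Up to a negligible term, this is at most the integral of $nw^2$ against one
fixed integrable function, which counts the close returns of an orbit. Because
$\alpha<2$, the kernel $nw^2$ is dominated by a multiple of an approximate
identity. So the integral tends to zero as soon as the singularity is a Lebesgue
point at which the counting function vanishes, and this holds almost everywhere.

We retain from~\cite{CNT,NST} the idea of splitting $\phi$ into a bounded and a
singular part. We do it with a Lipschitz cutoff and, for $\alpha>1$, center the
singular part inside its own support. The centering then creates no return time
terms, and nothing has to be recombined.

Besides the standard description of the billiard and its Young tower, we quote
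two dynamical results. One is the stable law of~\cite{JPZ}, on which~\cite{NST}
also rests. The other is the multiple-time form of decay of correlations on
Young towers~\cite{FV}. Both concern bounded, regular functions only.

Several ideas in the proof have a history. P\`ene and Saussol~\cite{PS16}
excluded short returns by combining recurrence rates with density points;
related arguments are due to Collet~\cite{Collet} and to Dolgopyat, Fayad and
Liu~\cite{DFL}. We count the returns with multiplicity and integrate against
$w^2$ in place of the indicator of a ball, which is what takes care of the small
values. Telescoping sums were used for Poisson laws by Chazottes and
Collet~\cite{CC}, and for stable laws by Bartkiewicz, Jakubowski, Mikosch and
Wintenberger~\cite{BJMW}. Our condition on $w$ is a smoothed version of the
condition $D'$ used by Davis~\cite{Davis}. The lifting step is a special case of
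a familiar scheme, see \cite{MT,Gouezel} and~\cite[Section~9]{NST}.

Sections~\ref{sec:background} and~\ref{sec:model} collect the quoted results,
and Section~\ref{sec:main} states the theorem. The proof occupies
Sections~\ref{sec:lifting}--\ref{sec:proof}. A classical change of measure
lemma is proved in the Appendix.

\section{Background}\label{sec:background}

\subsection{Domains of attraction}

For $\alpha\in(0,1)\cup(1,2)$ and $\kappa>0$, let $X_{\alpha,\kappa}$ be the
stable random variable of index $\alpha$ with
\[
  \mathbb{E}\,e^{\ii tX_{\alpha,\kappa}}
  =\exp\Bigl(-\kappa\,\Gamma(1-\alpha)\,|t|^{\alpha}
  e^{-\ii\pi\alpha\sgn(t)/2}\Bigr).
\]
Note that $u^{1/\alpha}X_{\alpha,\kappa}$ has the law of $X_{\alpha,u\kappa}$
for $u>0$. We need the classical limit theorem for independent sums in the
following form.

\begin{prop}[{\cite[Section XVII.5]{Feller}}]\label{iid}
Let $Z$ be a random variable which is bounded below and satisfies
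$s^{\alpha}\,\mathbb{P}(Z>s)\to\kappa$ as $s\to\infty$. If $\alpha>1$, assume
also that $\mathbb{E}Z=0$. Then for every $t\in\R$,
\[
  \bigl(\mathbb{E}\,e^{\ii tZ/n^{1/\alpha}}\bigr)^n
  \to\mathbb{E}\,e^{\ii tX_{\alpha,\kappa}}.
\]
\end{prop}

\subsection{Notation}

We write $Z_n=O_P(a_n)$ if $Z_n/a_n$ is tight, and $Z_n=o_P(a_n)$ if
$Z_n/a_n\to0$ in probability. The integral of $f$ with respect to $\mu$ is
$\mu(f)$. Constants $C$ may change from line to line.

\section{The deterministic billiard model}\label{sec:model}

The tables are those of~\cite{JPZ} and~\cite[Section~3]{NST}. Thus
$Q\subset\R^2$ is enclosed by finitely many (at least three) dispersing $C^3$
curves, whose curvature may vanish only at the cusps $P_i$. In Cartesian
coordinates centered at $P_i$, the two walls meeting there are the graphs, over
small $s\ge0$, of functions satisfying
\[
  z_{i,\pm}(s)=\pm\frac{C_{i,\pm}}{\beta_i}s^{\beta_i}+O(s^{2\beta_i-1}),
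  \qquad
  z_{i,\pm}'(s)=\pm C_{i,\pm}s^{\beta_i-1}+O(s^{2\beta_i-2}).
\]
Here $\beta_i\ge2$, $C_{i,\pm}\ge0$ and $C_{i,+}+C_{i,-}>0$. The tangent ray
leaving a cusp is required not to end in another cusp. We suppose that
$\betamax=\max_i\beta_i>2$, and put
\[
  \Jmax=\{i:\beta_i=\betamax\},\qquad
  \gamma=\frac{\betamax-1}{\betamax}\in(1/2,1).
\]

The collision map $T$ acts on $\tQ=(\R/|\partial Q|\Z)\times[0,\pi]$, which has
coordinates $x=(r,\theta)$ and metric $d(x,x')=|r-r'|+|\theta-\theta'|$. It is
invertible, and it preserves the ergodic probability measure
$d\mu=(2|\partial Q|)^{-1}\sin\theta\,dr\,d\theta$. In particular, balls satisfy
$\mu(B(x,\rho))\le C\rho^2$. Almost every point is \emph{regular}, meaning that
its full orbit avoids grazing collisions and the vertices of $Q$. Each iterate
of $T$ is a $C^1$ diffeomorphism near a regular point. We write
$S_nf=\sum_{j=0}^{n-1}f\circ T^j$.

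\subsection{Lipschitz observables}

Let $r_i$ be the $r$-coordinate of $P_i$. For $i\in\Jmax$ set
\[
  I_{h,i}=\frac14\int_0^{\pi}\bigl(h(r_i+,\theta)+h(r_i-,\theta)\bigr)
  \sin^{\gamma}\theta\,d\theta .
\]

\begin{prop}[{Jung, P\`ene and Zhang \cite[Theorem 2.1]{JPZ}}]\label{jpz}
Let $h:\tQ\to\R$ be Lipschitz, with $\mu(h)=0$ and $I_{h,i}\ne0$ for some
$i\in\Jmax$. Then $n^{-\gamma}S_nh$ converges in distribution to a stable law of
index $1/\gamma$, which depends on $h$ only through $(I_{h,i})_{i\in\Jmax}$.
\end{prop}

If $h$ is Lipschitz with mean zero and all $I_{h,i}$ vanish, take any $h'$ as in
the proposition. Then $h=(h+h')-h'$ is a difference of two functions to which
the proposition applies. Hence
\begin{equation}\label{eq:tight}
  S_nh=n\mu(h)+O_P(n^{\gamma})\qquad\text{for every Lipschitz }h:\tQ\to\R .
\end{equation}

\subsection{The induced system}

Removing the long series of collisions inside the cusps leaves a set
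$M\subset\tQ$ with nonempty interior. Its first return map $F:M\to M$ is
invertible, is mixing for $\mu_M=\mu(\,\cdot\mid M)$, and is modeled by a Young
tower with exponential tails; see \cite{CZ,Zhang,JPZ}. This is also the setting
of~\cite[Section~6]{NST}. We fix one such $M$, which need not contain $x_0$, and
write $S_n^Ff=\sum_{j=0}^{n-1}f\circ F^j$.

The tower enters only through the next bound. It is proved in~\cite{FV} for
every mixing map modeled by a Young tower with tails $O(n^{-p-1})$, and for a
class of functions containing the separately Lipschitz ones.

\begin{prop}[{Fleming-V\'azquez \cite[Theorem 2.3]{FV}}]\label{fcb}
For each $p>0$ there is a constant $C_p$ with the following property. If $k\ge1$,
$1\le n_1\le\dots\le n_k$, and $G:M^{k+1}\to\mathbb{C}$ is bounded by $L$ and
$L$-Lipschitz in each variable, then
\begin{multline*}
  \Bigl|\int G(x,F^{n_1}x,\dots,F^{n_k}x)\,d\mu_M(x)\\
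  -\iint G(x,F^{n_1}x',\dots,F^{n_k}x')\,d\mu_M(x)\,d\mu_M(x')\Bigr|
  \le C_p\,kL\,n_1^{-p}.
\end{multline*}
\end{prop}

\section{Main result}\label{sec:main}

Let $x_0=(r_0,\theta_0)\in\tQ$ and $\phi(x)=d(x,x_0)^{-2/\alpha}$. Put $c=0$ if
$\alpha<1$ and $c=\mu(\phi)$ if $\alpha>1$, and let $\tphi=\phi-c$. A $d$-ball of
small radius $\rho$ has area $2\rho^2$, so for $0<\theta_0<\pi$
\begin{equation}\label{eq:tail}
  \lim_{s\to\infty}s^{\alpha}\mu(\phi>s)
  =\kappa:=\frac{\sin\theta_0}{|\partial Q|}.
\end{equation}

\begin{thm}[{Nicol, Singh and T\"or\"ok \cite[Theorem 4.1]{NST}}]\label{main}
Let $(T,\tQ,\mu)$ be as in Section~\ref{sec:model}. For $\mu$-a.e.\ $x_0$ and
every $\alpha\in(0,1)\cup(1,2)$, the following hold on $(\tQ,\mu)$.
\begin{itemize}
\item[(a)] If $1/\alpha>\gamma$, then
  \[
    \frac{1}{n^{1/\alpha}}\sum_{j=1}^{n}(\phi\circ T^j-c)\dto X_{\alpha,\kappa}.
  \]
\item[(b)] If $1/\alpha<\gamma$ and $I_{\tphi,i}\neq0$ for some $i\in\Jmax$, then
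  \[
    \frac{1}{n^{\gamma}}\sum_{j=1}^{n}(\phi\circ T^j-\mu(\phi))\dto X_{1/\gamma},
  \]
  where $X_{1/\gamma}$ has the stable law of index $1/\gamma$ that
  Proposition~\ref{jpz} associates with the numbers $I_{\tphi,i}$.
\end{itemize}
\end{thm}

The plan is as follows. Lemma~\ref{lift} transfers limit laws from $F$ to $T$
for observables supported in $M$. Lemma~\ref{good} singles out a full measure set
of good points in the interior of $M$. Proposition~\ref{compare} shows that an
observable with a singularity at a good point has the same limit law under $F$
as an independent sequence. In Section~\ref{sec:proof} we apply these to the
singular part of $\phi$, and Proposition~\ref{jpz} to the rest.

\section{Lifting from the induced system}\label{sec:lifting}

\begin{lem}\label{lift}
Let $\Phi:\tQ\to\R$ be measurable and vanish outside $M$. Assume that either
$\alpha<1$ and $\Phi\ge0$, or $\alpha>1$ and $\Phi$ is integrable with mean zero.
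Suppose that $n^{-1/\alpha}S_n^F\Phi\dto Y$ on $(M,\mu_M)$. Then, on $(\tQ,\mu)$,
\begin{itemize}
\item[(a)] $n^{-1/\alpha}S_n\Phi\dto\mu(M)^{1/\alpha}\,Y$ if $1/\alpha\ge\gamma$;
\item[(b)] $n^{-\gamma}S_n\Phi\dto0$ if $1/\alpha<\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{eagleson} we may work on $(M,\mu_M)$. Let $N_n=S_n\one_M$, so that
$S_ng=S^F_{N_n}g$ on $M$ whenever $g$ vanishes outside $M$. Put
$m=\lfloor n\mu(M)\rfloor$ and $b_n=n^{\max(\gamma,1/\alpha)}$. Both assertions
follow from
\begin{equation}\label{eq:lift}
  S^F_{N_n}\Phi-S_m^F\Phi=o_P(b_n).
\end{equation}

Fix $K>0$, let $D=\lceil Kn^{\gamma}\rceil$, and take $n$ so large that $D\le m$.
Choose a Lipschitz function $g\ge0$ on $\tQ$ which vanishes outside $M$ and has
$\mu_M(g)=1$. Its correlations under $F$ are summable by Proposition~\ref{fcb},
so $S_k^Fg$ has mean $k$ and variance $O(k)$. Since $S^F_kg$ is nondecreasing in
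$k$, Chebyshev's inequality at $k=m\pm D$ gives
\[
  \mu_M(|N_n-m|>D)\le\mu_M(|S_ng-m|\ge D/2)+Cn/D^2 .
\]
By \eqref{eq:tight}, and because $\gamma>1/2$, the upper limit in $n$ of the
right side tends to $0$ as $K\to\infty$.

On the event $|N_n-m|\le D$ we have
\[
  |S^F_{N_n}\Phi-S_m^F\Phi|\le2\Bigl(\max_{k\le2D}|S_k^F\Phi|\Bigr)\circ F^{m-D}.
\]
If $\alpha>1$, the maximum is $o(D)=o(n^{\gamma})$ almost surely, by the ergodic
theorem. If $\alpha<1$, it equals $S^F_{2D}\Phi=O_P(n^{\gamma/\alpha})$. In both
cases it is $o_P(b_n)$. As $F$ preserves $\mu_M$ and $K$ is arbitrary,
\eqref{eq:lift} follows.
\end{proof}

\section{Short returns}\label{sec:returns}

For $0<\delta\le1$ and $j\in\Z\setminus\{0\}$ let
\[
  E_{j,\delta}=\{x\in M: d(x,F^jx)\le\delta/|j|\},\qquad
  H_{\delta}=\sum_{j\ne0}\one_{E_{j,\delta}} .
\]
Thus $H_\delta(x)$ counts the close returns of $x$ to itself, in the future and
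in the past. Observe that $F^jE_{j,\delta}=E_{-j,\delta}$.

\begin{defn}
An interior point $y$ of $M$ is \emph{good} if, for some $\delta\in(0,1]$,
\begin{equation}\label{eq:good}
  V(\rho):=\int_{B(y,\rho)}H_{\delta}\,d\mu_M=o(\rho^2)
  \qquad\text{as }\rho\to0 .
\end{equation}
\end{defn}

\begin{lem}\label{good}
Each $H_\delta$ is integrable, and almost every interior point of $M$ is good.
\end{lem}

\begin{proof}
For $j\ge1$, apply Proposition~\ref{fcb} with $p=3$ and $L=2j$ to
$G(x,x')=\max\{0,\,2-j\,d(x,x')\}$. This gives
\[
  \mu_M(E_{-j,1})=\mu_M(E_{j,1})\le\int G(x,F^jx)\,d\mu_M
  \le2\sup_x\mu_M(B(x,2/j))+Cj^{-2}\le Cj^{-2}.
\]
Hence $H_\delta\le H_1\in L^1(\mu_M)$. A point $y$ with $H_1(y)<\infty$ lies in
only finitely many $E_{j,1}$. In particular it is not periodic, and therefore
$H_{1/k}(y)=0$ for some integer $k\ge1$. By the Lebesgue differentiation theorem,
almost every $y$ is also a Lebesgue point of all the functions
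$H_{1/k}\,d\mu_M/d\mathrm{Leb}$. For such $y$, \eqref{eq:good} holds.
\end{proof}

\section{Stable laws for the induced system}\label{sec:stable}

\begin{prop}\label{compare}
Let $y$ be a good point and $0<\alpha<2$. Suppose that $\Phi:M\setminus\{y\}\to\R$
satisfies
\begin{equation}\label{eq:hyp}
  |\Phi(x)|\le C\,d(x,y)^{-2/\alpha},\qquad
  \Lip(\min\{\Phi,s\})\le Cs^2\quad\text{for all large }s .
\end{equation}
Then for every $t\in\R$,
\begin{equation}\label{eq:compare}
  \mu_M\bigl(e^{\ii tS_n^F\Phi/n^{1/\alpha}}\bigr)
  -\bigl[\mu_M\bigl(e^{\ii t\Phi/n^{1/\alpha}}\bigr)\bigr]^n\to0
  \qquad\text{as }n\to\infty .
\end{equation}
\end{prop}

\begin{proof}
Fix $t$, a number $\delta$ as in \eqref{eq:good}, and $\sigma$ with
$1<\sigma<\min\{2,2/\alpha\}$. Constants may depend on these but not on $n$.
Define
\[
  f=\exp\bigl(\ii t\,n^{-1/\alpha}\min\{\Phi,n^{2/\alpha}\}\bigr),\qquad
  \lambda=\mu_M(f),\qquad
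  z_k=\mu_M\Bigl(\prod_{j=0}^{k-1}f\circ F^j\Bigr),
\]
with $z_0=1$. Since $\mu_M(\Phi>n^{2/\alpha})\le Cn^{-2}$, the truncation changes
each term of \eqref{eq:compare} by $O(1/n)$. So we must show that
$z_n-\lambda^n\to0$.

Let $w=|f-1|$. By \eqref{eq:hyp} we have $\Lip(f)\le Cn^{3/\alpha}$ and
$w(x)\le\min\{2,\,C(\sqrt n\,d(x,y))^{-2/\alpha}\}$. Hence
\begin{equation}\label{eq:w}
  w(x)\le C\bigl(1+\sqrt n\,d(x,y)\bigr)^{-\sigma},\qquad
  \mu_M(w)\le Cn^{-\sigma/2},
\end{equation}
where the second bound holds because $d(\cdot,y)^{-\sigma}$ is integrable.
Finally let $q=\lceil n^{(\sigma-1)/4}\rceil$, so that $q^3n^{1-\sigma}\to0$.

\smallskip
\noindent\emph{Step 1: telescoping.} For $0\le k<n$, invariance of $\mu_M$ gives
\[
  z_{k+1}-\lambda z_k=\mu_M\Bigl((f-\lambda)\prod_{j=1}^{k}f\circ F^j\Bigr).
\]
Delete from the product the factors with $j\le q$. As $|f|=1$ and
$|f-\lambda|\le w+\mu_M(w)$, this changes the integrand by at most
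$(w+\mu_M(w))\sum_{j=1}^{q}w\circ F^j$. Since $\mu_M(f-\lambda)=0$, the remaining
integral is zero if $k\le q$. For $k>q$ it is $O(n^{1+3/\alpha}q^{-p})$ by
Proposition~\ref{fcb}, applied to $G=(f(x)-\lambda)f(x_{q+1})\cdots f(x_k)$. This
is $O(n^{-2})$ for $p$ large. Using $|\lambda|\le1$, we obtain
\begin{equation}\label{eq:telescope}
\begin{split}
  |z_n-\lambda^n|&\le\sum_{k=0}^{n-1}|z_{k+1}-\lambda z_k|\\
  &\le n\sum_{j=1}^{q}\mu_M(w\cdot w\circ F^j)+nq\,\mu_M(w)^2+O(1/n).
\end{split}
\end{equation}
By \eqref{eq:w}, $nq\,\mu_M(w)^2\le Cqn^{1-\sigma}\to0$.

\smallskip
\noindent\emph{Step 2: pairs at a short time distance.} Let $1\le j\le q$. If
$x\notin E_{j,\delta}$, then one of the points $x$ and $F^jx$ is at distance more
than $\delta/(2q)$ from $y$. At that point $w\le Cq^2n^{-\sigma/2}$, by
\eqref{eq:w}. Therefore
\[
  w\cdot w\circ F^j\le Cq^2n^{-\sigma/2}\,(w+w\circ F^j)
  +\one_{E_{j,\delta}}\,(w^2+w^2\circ F^j).
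\]
Integrate, use $F^jE_{j,\delta}=E_{-j,\delta}$, and sum over $j$:
\[
  n\sum_{j=1}^{q}\mu_M(w\cdot w\circ F^j)
  \le Cq^3n^{1-\sigma}+n\,\mu_M(w^2H_{\delta}).
\]
The first term tends to zero. For the second, \eqref{eq:w} and Fubini's theorem
give
\[
  n\,\mu_M(w^2H_{\delta})
  \le Cn\int\frac{H_\delta(x)\,d\mu_M(x)}{(1+\sqrt n\,d(x,y))^{2\sigma}}
  =2\sigma C\int_0^{\infty}\frac{nV(s/\sqrt n)}{(1+s)^{2\sigma+1}}\,ds .
\]
The function $V$ is bounded and satisfies \eqref{eq:good}. So $nV(s/\sqrt n)$ is
at most $Cs^2$, and tends to $0$ for each $s$. Since $\sigma>1$, the last
integral tends to $0$ by dominated convergence. Now \eqref{eq:telescope} gives
$z_n-\lambda^n\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The good points have positive measure by Lemma~\ref{good}, and $T$ is ergodic.
So almost every $x_0$ is regular and equals $T^{\ell}y$ for some good point $y$
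and some $\ell\ge0$. Fix such an $x_0$; the choice does not involve $\alpha$.
Take an open ball $U$ about $x_0$, disjoint from the segments
$\{r_i\}\times[0,\pi]$ over the cusps, such that $T^{-\ell}$ is a bi-Lipschitz
map from $U$ onto a neighborhood of $y$ contained in $M$.

\subsection{The decomposition}

Let $\chi:\tQ\to[0,1]$ be Lipschitz, compactly supported in $U$, and equal to $1$
near $x_0$. Put $a=0$ if $\alpha<1$ and $a=\mu(\chi\phi)/\mu(\chi)$ if
$\alpha>1$. Then
\[
  \tphi=\phi_1+\phi_2,\qquad\text{where}\quad
  \phi_1=(1-\chi)\phi+a\chi-c,\quad \phi_2=\chi\,(\phi-a).
\]
The function $\phi_1$ is Lipschitz and agrees with $\tphi$ near the cusps. If
$\alpha<1$ then $\phi_2\ge0$, and if $\alpha>1$ then
$\mu(\phi_1)=\mu(\phi_2)=0$. The sum in Theorem~\ref{main} is
$(S_n\tphi)\circ T$, so it has the law of $S_n\phi_1+S_n\phi_2$.

Let $\Phi=\phi_2\circ T^{\ell}$. This function is bounded below and vanishes
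outside $M$, and $S_n\Phi$ has the same law as $S_n\phi_2$. We have
$|\phi_2|\le C\phi$. For large $s$, the function
\[
  \min\{\phi_2,s\}=\chi\,\bigl(\min\{\phi,s+a\}-a\bigr)
\]
has Lipschitz norm $O(s^{1+\alpha/2})=O(s^2)$. By the choice of $U$, it follows
that $\Phi$ satisfies \eqref{eq:hyp}. Moreover
$s^{\alpha}\mu_M(\Phi>s)\to\kappa/\mu(M)$ by \eqref{eq:tail}.
Propositions~\ref{compare} and~\ref{iid}, with L\'evy's continuity theorem, now
give
\begin{equation}\label{eq:induced}
  n^{-1/\alpha}S_n^F\Phi\dto X_{\alpha,\kappa/\mu(M)}
  \qquad\text{on }(M,\mu_M).
\end{equation}

\subsection{Case (a)}

By \eqref{eq:induced} and Lemma~\ref{lift}(a),
$n^{-1/\alpha}S_n\phi_2\dto X_{\alpha,\kappa}$. If $\alpha<1$, then
$|S_n\phi_1|\le Cn$. If $\alpha>1$, then $S_n\phi_1=O_P(n^{\gamma})$ by
\eqref{eq:tight}. Either way $S_n\phi_1=o_P(n^{1/\alpha})$, and Slutsky's theorem
gives (a).

\subsection{Case (b)}

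Here $\alpha>1$. By \eqref{eq:induced} and Lemma~\ref{lift}(b),
$S_n\phi_2=o_P(n^{\gamma})$. Since $\mu(\phi_1)=0$ and
$I_{\phi_1,i}=I_{\tphi,i}$, Proposition~\ref{jpz} gives
$n^{-\gamma}S_n\phi_1\dto X_{1/\gamma}$. Slutsky's theorem gives (b). \qed

\section{Discussion and open problems}

At the threshold $1/\alpha=\gamma$, the argument shows that $n^{-\gamma}S_n\phi_2$
converges in distribution, and so does $n^{-\gamma}S_n\phi_1$ if some
$I_{\tphi,i}\ne0$. It is natural to expect the two to be asymptotically
independent, but we have not proved this. The method also says nothing about a
prescribed point $x_0$. At a periodic point, for instance, large values come in
clusters and one should not expect \eqref{eq:compare}.

The paper~\cite{NST} contains further results, on lifting a given induced stable
law when $1/\alpha<\gamma$ and on intermittent maps. They are separate from
Theorem~\ref{main} and are neither used nor reproved here.

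\section{Appendix: a result of Eagleson}\label{sec:appendix}

The following is a special case of a theorem of Eagleson~\cite{Eagleson}; see
also Zweim\"uller~\cite{Zweimuller}. We include the standard proof.

\begin{lem}\label{eagleson}
Let $\Phi:\tQ\to\R$ be measurable and $b_n\to\infty$. If $S_n\Phi/b_n$ converges
in distribution with respect to $\mu_M$, then it converges to the same limit with
respect to $\mu$.
\end{lem}

\begin{proof}
Fix $t$ and let $G_n=e^{\ii tS_n\Phi/b_n}$. Since
$(S_n\Phi)\circ T-S_n\Phi=\Phi\circ T^n-\Phi=o_P(b_n)$, we have
$G_n\circ T-G_n\to0$ in $L^2(\mu)$. So for $v\in L^2(\mu)$,
\[
  \mu\bigl(G_n\,(v\circ T-v)\bigr)=\mu\bigl((G_n-G_n\circ T)\,v\circ T\bigr)\to0 .
\]
By ergodicity, the functions $v\circ T-v$ are dense among the mean zero functions
in $L^2(\mu)$. As $|G_n|=1$, it follows that $\mu(G_nu)\to0$ for every mean zero
$u\in L^2(\mu)$. The choice $u=\one_M/\mu(M)-1$ gives
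$\mu_M(G_n)-\mu(G_n)\to0$.
\end{proof}

\end{document}
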